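\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Const}{\mathrm{Const}\,}

\title[Dimension of linear escape]{A short proof that linear escape points
have full dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Kaloshin and Koralov proved that the points which a nondegenerate
periodic incompressible stochastic flow carries to infinity with positive
speed form a dense set of full Hausdorff dimension. We give a short proof.
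It consists in repeatedly conditioning a measure on its fastest particles,
and it uses only the motion of one and of two points. The same argument shows
that these points have full dimension inside any prescribed Borel set of
positive dimension.
\end{abstract}

\maketitle

\section{Introduction.}

In a chaotic system, orbits with atypical averages usually form a null set
of large dimension. A common way to exhibit such a set is to cut an
unstable curve into pieces, follow the shape of each piece, and keep the
pieces which behave as required. The purpose of this note is to show that
for a stochastic flow the shapes can be ignored. It is enough to follow one
number, the energy of a measure.

We consider a passive substance transported by the equation
\begin{equation}\label{SF}
dx_t=X_0(x_t)\,dt+\sum_{k=1}^d X_k(x_t)\circ d\theta_k(t),\qquad x_0=x\in\R^N.
\end{equation}
Here $\theta=(\theta_1,\dots,\theta_d)$ is a standard Brownian motion, and the
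fields $X_0,\dots,X_d$ are smooth, $\Z^N$-periodic and divergence free.
The assumptions of \cite{DKK}, recalled in Section \ref{ScAsm}, are in force
throughout.

The bulk of the substance spreads diffusively \cite{DKK1}, but its front
advances linearly in time. Cranston, Scheutzow and Steinsaltz \cite{CSS1}
found particles of positive speed in isotropic Brownian flows, and Scheutzow
and Steinsaltz \cite{SS} extended this to a wide class of flows. A linear
upper bound is given in \cite{CSS2}, and a limit shape theorem in the plane
in \cite{DKK2}. The size of the set
\[
\bL_\theta=\Bigl\{x\in\R^N:\ \liminf_{t\to\infty}\frac{|x_t|}{t}>0\Bigr\}
\]
was determined by Dolgopyat, Kaloshin and Koralov \cite{DKK}. We write $\HD$
for Hausdorff dimension, and first prove the following statement.

\begin{theorem}\label{ThSet}
Fix a Borel set $S\subset\R^N$ with $\HD(S)>0$. Then almost surely
$\HD(\bL_\theta\cap S)=\HD(S)$.
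\end{theorem}

The case of a smooth curve is in \cite{DKK}. Taking balls for $S$, we recover
the main theorem of that paper.

\begin{theorem}[Main Result]\label{ThMain}
For almost every realization of $\theta$ the set $\bL_\theta$ is dense in
$\R^N$ and $\HD(\bL_\theta)=N$.
\end{theorem}

The proof in \cite{DKK} rests on hyperbolic times, smoothness and distortion
estimates for images of curves, countable random partitions, and large
deviations. None of these is needed below. Besides classical facts about
diffusions and Hausdorff dimension, we use only the strong law of large
numbers for martingales.

Several ideas are borrowed. Gaining speed by passing again and again to the
leading particle comes from \cite{CSS1,SS}. Discarding slow particles to form
a Cantor set, and then applying the mass distribution principle, is the plan
of \cite{DKK}. Measures of finite energy were used for these flows in
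\cite{DKK1}. Lemma \ref{LmExp} goes back to Furstenberg \cite{F} and Baxendale
\cite{Bx}, and Lemma \ref{LmSep} to Baxendale and Stroock \cite{BS}; we
include short proofs of both. The function $u$ of Section \ref{ScGain} is the
usual harmonic coordinate of periodic homogenization. What appears to be new
is the selection by quantiles in a fixed grid, controlled by the energy alone,
and the resulting extension to arbitrary sets $S$.

\section{Nondegeneracy assumptions.}\label{ScAsm}

Let $\varphi_{s,t}$ be the solution map of \eqref{SF} from time $s$ to time
$t$, and let $\varphi_t=\varphi_{0,t}$. These maps are volume preserving
diffeomorphisms of $\R^N$ commuting with integer translations, and the flow
has independent stationary increments. Put $\rho(x,y)=\dist(x-y,\Z^N)$.
The induced flow on $\T^N\times S^{N-1}$ is
\[
\tilde\varphi_t(x,v)=
\Bigl(\varphi_t x,\ \frac{d\varphi_t(x)v}{|d\varphi_t(x)v|}\Bigr).
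\]
Call a diffusion given by a smooth Stratonovich equation \emph{nondegenerate}
if the fields multiplying the noise, together with their Lie brackets, span
every tangent space. The assumptions, labelled as in \cite{DKK}, are these.

\smallskip
(A) The one-point motion $\varphi_t x$ is nondegenerate.

(B) The two-point motion $(\varphi_t x,\varphi_t y)$ is nondegenerate on
$\{\rho>0\}$.

(C) The motion $\tilde\varphi_t(x,v)$ is nondegenerate on $\T^N\times S^{N-1}$.

(E) The It\^o drift $\hat X_0=X_0+\frac12\sum_{k=1}^d L_{X_k}X_k$ has mean
zero on $\T^N$.
\smallskip

Each $L_{X_k}X_k$ has mean zero by incompressibility, so (E) just says that
$\int X_0=0$. Condition (B) forces $N\ge2$. The extra condition $\int X_k=0$,
$k\geq 1$, adopted for convenience in \cite{DKK}, will not be used.

We take three classical facts for granted.

\smallskip
(F1) For each $t$, the quantity $\sup_{s\le t}\sup_x|\varphi_s x-x|$ and the
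Lipschitz constants of $\varphi_t$ and $\varphi_t^{-1}$ have finite moments of
all orders (\cite[Chapter 4]{Ku}, \cite{Ki}).

(F2) A nonexploding nondegenerate diffusion on a connected manifold, started
anywhere, lies at time $1$ in any given nonempty open set with positive
probability (Chow's theorem and the support theorem \cite{SV}).

(F3) If the manifold is also compact, there is a unique stationary probability
measure $\sigma$, and it has a smooth positive density. For continuous $\psi$
the transition operators satisfy $P_n\psi\to\int\psi\,d\sigma$ uniformly and
exponentially fast (\cite{H,Bo,IK} and Doeblin's theorem).
\smallskip

Fix a unit vector $e\in\R^N$. Since $N\ge2$, the set
$\{\rho>0\}\subset\R^{2N}$ is connected. Thus (B) and (F2) give:
\begin{equation}\label{Unb}
\text{if $\rho(x,y)>0$, then $\langle\varphi_1x-\varphi_1y,e\rangle$
is not essentially bounded.}
\end{equation}
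Condition (C) serves only to make the top Lyapunov exponent positive, in the
following form. The proof is recalled in the Appendix.

\begin{lemma}\label{LmExp}
There is an integer $n_0\ge1$ such that $\EXP\ln|d\varphi_{n_0}(x)v|\ge1$ for
all $x$ and all unit vectors $v$.
\end{lemma}

A linear change of time affects neither the assumptions nor $\bL_\theta$, so
we may and do take $n_0=1$.

\section{Idea of the proof.}

\subsection{A model example}
Let $b$ be even, and suppose that at step $n$ a point $x\in[0,1]$ moves forward
if its $n$-th digit in base $b$ is at least $b/2$, and backward otherwise.
Keep at every step the half of the points which move forward. The survivors
have positive speed and form a set of dimension $1-\ln2/\ln b$, which is close
to $1$ for large $b$. The fraction we keep need not be close to $1$. It only
has to be larger than a small power of $1/b$.

\subsection{Passing to the flow}
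We run the flow for a long time $\tau$, keep the fastest fraction
$\eta=\tau^{-2}$ of the current mass, and pass to a subcube of initial
conditions which is $b=\tau^m$ times smaller. The loss of dimension is about
$\ln(1/\eta)/\ln b=2/m$.

The only danger is that the surviving particles cluster and move together, in
which case selection gains nothing. We measure clustering by an energy.
One selection multiplies the energy by at most a \emph{power} of $\tau$, while
the flow contracts it \emph{exponentially} in $\tau$, up to an additive
constant. For large $\tau$ the flow wins.

Section \ref{ScEn} proves the contraction, and Section \ref{ScGain} estimates
the gain from one selection. The iteration is carried out in Section
\ref{ScMes}, and the dimension is estimated in Section \ref{ScHD}.
Section \ref{ScEnd} concludes.

\section{Separation of trajectories. Control of the energy.}\label{ScEn}

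\begin{lemma}\label{LmSep}
For every sufficiently small $p>0$ there are $a\in(0,1)$ and $B>0$ such that,
for all integers $n\ge0$ and all $x,y$ with $\rho(x,y)>0$,
\begin{equation}\label{Sep}
\EXP\,\rho^{-p}(\varphi_nx,\varphi_ny)\le a^n\rho^{-p}(x,y)+B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be the larger of the Lipschitz constants of $\varphi_1$ and
$\varphi_1^{-1}$. It is also a Lipschitz constant for both maps with respect
to $\rho$. Lemma \ref{LmExp} and the inequality $e^{-w}\le1-w+w^2e^{|w|}$ give,
for $p\le1$ and $|v|=1$,
\[
\EXP\,|d\varphi_1(x)v|^{-p}\le1-p+p^2\,\EXP(\Lambda\ln^2\Lambda).
\]
By (F1), for small $p$ the right side is less than some $a<1$. We claim that
for some $r>0$
\[
\EXP\,\rho^{-p}(\varphi_1x,\varphi_1y)\le a\,\rho^{-p}(x,y)
\quad\text{whenever }0<\rho(x,y)<r.
\]
Otherwise, by periodicity and compactness, this fails along a sequence with
$x_j,y_j\to x$ and $(y_j-x_j)/|y_j-x_j|\to v$. The ratios
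$\rho(\varphi_1x_j,\varphi_1y_j)/\rho(x_j,y_j)$ are at least $\Lambda^{-1}$ and
tend to $|d\varphi_1(x)v|$. Dominated convergence gives
$\EXP|d\varphi_1(x)v|^{-p}\ge a$, a contradiction.

If $\rho(x,y)\ge r$, the same expectation is at most
$B_0=r^{-p}\EXP\Lambda^p$. Hence it is always at most $a\rho^{-p}(x,y)+B_0$.
Iterating, we get \eqref{Sep} with any $B\ge B_0/(1-a)$.
\end{proof}

Fix such $p,a,B$, with $B$ so large that the set $\{\rho^{-p}\le2B\}$ is not
empty. For a probability measure $\nu$ on $\R^N$ let $W(\nu)$ be the square
root of its $p$-energy,
\[
W(\nu)^2=\iint\rho^{-p}(x,y)\,d\nu(x)\,d\nu(y).
\]
Write $\varphi_n\nu$ for the image of $\nu$ under $\varphi_n$.
Integrating \eqref{Sep}, we obtain
\begin{equation}\label{En}
\EXP\,W(\varphi_n\nu)^2\le a^nW(\nu)^2+B.
\end{equation}

\section{The gain from one selection.}\label{ScGain}

We first replace $\langle x,e\rangle$ by a coordinate in which particles have
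no drift. The function $\beta(x)=\EXP\langle\varphi_1x-x,e\rangle
=\EXP\int_0^1\langle\hat X_0(\varphi_tx),e\rangle\,dt$ is continuous and
periodic. It has mean zero by (E) and the preservation of volume. Volume is
stationary for the one-point motion on $\T^N$, so by (A) and (F3) the series in
\[
u(x)=\langle x,e\rangle+\sum_{n=0}^\infty P_n\beta(x)
\]
converges uniformly. Thus $u(x)-\langle x,e\rangle$ is continuous and periodic,
and $\EXP\,u(\varphi_1x)=u(x)$. Consequently
\[
D_n(x)=u(\varphi_nx)-u(x)
\]
is periodic in $x$ and is a martingale in $n$ with mean zero.
Let $M_n=\sup_x|D_n(x)|$. By (F1), $\EXP M_1^2<\infty$. Since $M_n$ is bounded
by a sum of $n$ copies of $M_1$, we have $\EXP M_n^2<\infty$ and
$\EXP M_n\le n\,\EXP M_1$.

For $\eta\in(0,1)$, a bounded continuous function $f$ and a probability measure
$\nu$, define the upper quantile
\[
q=q_\eta(f,\nu)=\max\{c:\ \nu(f\ge c)\ge\eta\}.
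\]
Then $\nu(f>q)\le\eta\le\nu(f\ge q)$ and $|q|\le\sup|f|$.

\begin{lemma}\label{LmGain}
There are $c_0,C_0>0$ such that for every integer $\tau\ge1$, every
$\eta\in(0,1)$ and every nonrandom probability measure $\nu$ with
$W(\nu)<\infty$,
\[
\EXP\,q_\eta(D_\tau,\nu)\ge c_0-C_0\bigl(\eta\tau+a^{\tau/2}W(\nu)\bigr).
\]
\end{lemma}

\begin{proof}
Put $q=q_\eta(D_\tau,\nu)$ and $Z_n(x,y)=D_n(x)-D_n(y)$. We have
\begin{align*}
\tfrac12\bigl(D_\tau(x)+D_\tau(y)+|Z_\tau(x,y)|\bigr)
&=\max\{D_\tau(x),D_\tau(y)\}\\
&\le q+2M_\tau\bigl(1_{\{D_\tau(x)>q\}}+1_{\{D_\tau(y)>q\}}\bigr).
\end{align*}
Integrate against $\nu\times\nu$ and take expectations. As $\EXP D_\tau(x)=0$,
\begin{equation}\label{Quant}
\EXP\,q\ge G-4\eta\tau\,\EXP M_1,\qquad\text{where }
G=\frac12\iint\EXP|Z_\tau|\,d\nu\,d\nu.
\end{equation}

It remains to bound $G$ from below. The function $g=\EXP|Z_1|$ is continuous on
$\T^N\times\T^N$. It is positive off the diagonal by \eqref{Unb}, because
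$Z_1(x,y)-\langle\varphi_1x-\varphi_1y,e\rangle$ is bounded. Let $g_0>0$ be its
minimum on the compact set $\{\rho^{-p}\le2B\}$. Then
$g\ge g_0(1-\rho^{-p}/(2B))$ everywhere. Since $Z_n$ is a martingale,
$\EXP|Z_{\tau-1}|\le\EXP|Z_\tau|$. The Markov property and \eqref{Sep} now give
\[
2\,\EXP|Z_\tau|\ge\EXP|Z_\tau-Z_{\tau-1}|
=\EXP\,g(\varphi_{\tau-1}x,\varphi_{\tau-1}y)
\ge\frac{g_0}{2}\Bigl(1-\frac{a^{\tau-1}\rho^{-p}(x,y)}{B}\Bigr).
\]
Hence $G\ge c_0(1-z^2)$, where $c_0=g_0/8$ and $z=a^{\tau/2}W(\nu)/\sqrt{aB}$.
Also $G\ge0$, so $G\ge c_0(1-z)$ whether $z\le1$ or $z>1$.
Substitute this in \eqref{Quant}.
\end{proof}

\section{Construction of a measure on escaping points.}\label{ScMes}

Let $s>0$, and let $\nu_0$ be a probability measure carried by a cube
$Q_0=k+[0,1)^N$, $k\in\Z^N$, such that all balls satisfy
\begin{equation}\label{Frost}
\nu_0(\cB(x,r))\le\Const r^s.
\end{equation}
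Take $p<s$ in Lemma \ref{LmSep}. Then $W(\nu_0)<\infty$.
Fix an integer $m>3/s$. For an integer $\tau\ge2$ put
\[
\eta=\tau^{-2},\qquad b=\tau^m,\qquad K=2b^N/\eta=2\tau^{mN+2}.
\]
Since $Ka^{\tau/2}\to0$ as $\tau\to\infty$, we can fix $\tau$ such that
\begin{equation}\label{Tau}
Ka^{\tau/2}\le\frac12,\qquad
C_0\Bigl(\frac1\tau+2\sqrt B\,Ka^{\tau/2}\Bigr)\le\frac{c_0}2.
\end{equation}
A \emph{cube of rank $n$} is a set $b^{-n}(k+[0,1)^N)$ with $k\in\Z^N$.

We define by induction a random cube $Q_n$ of rank $n$ and a random probability
measure $\nu_n$ carried by it. Both live in the space of initial conditions.
Given $Q_{n-1}$ and $\nu_{n-1}$, let
\[
f_n=u\circ\varphi_{n\tau}-u\circ\varphi_{(n-1)\tau},\qquad
q_n=q_\eta(f_n,\nu_{n-1}),\qquad A_n=\{f_n\ge q_n\}.
\]
The set $A_n$ is closed and $\nu_{n-1}(A_n)\ge\eta$. Give each of the $b^N$ cubes
$Q\subset Q_{n-1}$ of rank $n$ the weight $\nu_{n-1}(A_n\cap Q)$, and call it
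\emph{heavy} if this weight is at least $1/K$. The other cubes weigh at most
$b^N/K=\eta/2$ in total, so the heavy ones weigh at least $\eta/2$.
Choose $Q_n$ among the heavy cubes, with probability proportional to the weight,
and set
\[
\nu_n=\nu_{n-1}(\,\cdot\mid A_n\cap Q_n).
\]
If $\pi_n$ is the probability with which $Q_n$ was chosen, then, as measures,
\begin{equation}\label{Dom}
\nu_n\le K\nu_{n-1},\qquad \pi_n\nu_n\le\frac2\eta\,\nu_{n-1}.
\end{equation}
The $n$-th choice is made with a variable $\omega_n$ uniform on $[0,1]$, where
$\omega_1,\omega_2,\dots$ are independent of each other and of $\theta$. Thus
$Q_n,\nu_n,q_n$ are measurable with respect to the $\sigma$-algebra $\cG_n$
generated by $\theta|_{[0,n\tau]}$ and $\omega_1,\dots,\omega_n$. The flow after
time $n\tau$ is independent of $\cG_n$.

The nonempty compact sets $\supp\nu_n\subset\overline{Q}_n\cap A_n$ are nested,
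and their diameters tend to zero. Their common point $\xi$ satisfies
\begin{equation}\label{Xi}
\xi\in\supp\nu_0,\qquad \xi\in\overline{Q}_n\quad\text{and}\quad
f_n(\xi)\ge q_n\quad\text{for all }n\ge1.
\end{equation}
Let $\mu_\theta$ be the distribution of $\xi$ when $\theta$ is held fixed.

\begin{proposition}\label{PrDrift}
For almost every $\theta$ and $\mu_\theta$-almost every $x$,
\[
\liminf_{t\to\infty}\frac{\langle\varphi_tx,e\rangle}{t}\ge\frac{c_0}{2\tau}.
\]
\end{proposition}

\begin{proof}
By Fubini's theorem it suffices to prove that the inequality holds almost surely
for $x=\xi$. Put $W_n=W(\varphi_{n\tau}\nu_n)$. Given $\cG_{n-1}$, the measure
$\varphi_{(n-1)\tau}\nu_{n-1}$ is fixed, and $\varphi_{(n-1)\tau,n\tau}$ is an
independent copy of $\varphi_\tau$. So \eqref{Dom}, \eqref{En} and \eqref{Tau}
give
\[
\EXP(W_n^2\mid\cG_{n-1})\le K^2(a^\tau W_{n-1}^2+B)\le\tfrac14W_{n-1}^2+K^2B.
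\]
Therefore $\sup_n\EXP W_n^2<\infty$ and, by Jensen's inequality,
\[
\EXP(W_n\mid\cG_{n-1})\le\tfrac12W_{n-1}+K\sqrt B.
\]
Lemma \ref{LmGain}, applied conditionally in the same way, gives
\[
\EXP(q_n\mid\cG_{n-1})\ge c_0-C_0/\tau-C_0a^{\tau/2}W_{n-1}.
\]
Let $\kappa=2C_0a^{\tau/2}$ and $Y_n=q_n-\kappa(W_n-W_{n-1})$. When the last
two inequalities are combined the terms with $W_{n-1}$ cancel, and by
\eqref{Tau}
\[
\EXP(Y_n\mid\cG_{n-1})\ge c_0-C_0/\tau-\kappa K\sqrt B\ge c_0/2.
\]
The $Y_n$ are bounded in $L^2$, since $|q_n|\le\sup|f_n|$ and $\sup|f_n|$ is
distributed as $M_\tau$. By the strong law for martingale differences bounded in
$L^2$, almost surely $\liminf\frac1n\sum_{j=1}^nY_j\ge c_0/2$.
On the other hand, \eqref{Xi} and $W_n\ge0$ imply
\[
u(\varphi_{n\tau}\xi)-u(\xi)\ \ge\ \sum_{j=1}^nq_j\ \ge\
\sum_{j=1}^nY_j-\kappa W_0.
\]
As $u(x)-\langle x,e\rangle$ is bounded, this proves the claim along the times
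$n\tau$. Finally, the variables
\[
R_n=\sup_{n\tau\le t\le(n+1)\tau}\ \sup_x|\varphi_{n\tau,t}x-x|
\]
are identically distributed and integrable by (F1). So $R_n/n\to0$ almost
surely, which takes care of the intermediate times.
\end{proof}

\section{Hausdorff dimension of $\mu_\theta$.}\label{ScHD}

\begin{proposition}\label{PrDim}
For all $x$ and all $r\le1$ we have
$\mu_\theta(\cB(x,r))\le\Const r^{s-3/m}$.
\end{proposition}

\begin{proof}
Fix $\theta$, and let $Q$ be a possible value of $Q_n$. It determines all the
earlier cubes, and hence $\nu_1,\dots,\nu_n$ and $\pi_1,\dots,\pi_n$.
The probability that $Q_n=Q$ is $\pi_1\cdots\pi_n$. By \eqref{Dom},
\eqref{Frost} and $2/\eta\le\tau^3=b^{3/m}$,
\[
\pi_1\cdots\pi_n=\pi_1\cdots\pi_n\,\nu_n(Q)\le(2/\eta)^n\nu_0(Q)
\le\Const b^{-n(s-3/m)}.
\]
Choose $n$ with $b^{-n-1}<r\le b^{-n}$. The ball $\cB(x,r)$ meets the closures
of at most $4^N$ cubes of rank $n$. If it contains $\xi$, then $Q_n$ is one of
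them. The result follows.
\end{proof}

\section{Proof of Theorems \ref{ThSet} and \ref{ThMain}.}\label{ScEnd}

Let $0<s<\HD(S)$. By Frostman's lemma \cite[Theorem 8.8]{M} there is a
probability measure which has compact support in $S$ and satisfies
\eqref{Frost}. Condition it on a cube of rank $0$ of positive mass, and call the
result $\nu_0$. (If $S$ is a ball or a smooth curve, one can simply start from
volume or arclength.)

Let $m>3/s$. By \eqref{Xi} and Proposition \ref{PrDrift}, almost surely
$\mu_\theta(\bL_\theta\cap S)=1$. By Proposition \ref{PrDim}, every cover of
$\bL_\theta\cap S$ by balls of radii $r_i\le1$ then satisfies
$1\le\Const\sum_i r_i^{s-3/m}$. Thus $\HD(\bL_\theta\cap S)\ge s-3/m$ almost
surely. Letting $m\to\infty$, and then $s\to\HD(S)$ along a sequence, we obtain
Theorem \ref{ThSet}.

Now apply Theorem \ref{ThSet} to the countably many balls with rational center
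and radius. Almost surely $\bL_\theta$ meets each of them in a set of dimension
$N$. This proves Theorem \ref{ThMain}. \qed

\appendix
\section{Positivity of the Lyapunov exponent.}

We prove Lemma \ref{LmExp} by the entropy argument of \cite{F,Bx}.
For $z=(x,v)\in\T^N\times S^{N-1}$ put $\ell_n(z)=\ln|d\varphi_n(x)v|$. By (C),
fact (F3) applies to $\tilde\varphi_t$. Let $\sigma=h(z)\,dz$ be the stationary
measure, and let $\psi=\EXP\ell_1$, which is continuous by (F1). The chain rule
and (F3) give, uniformly in $z$,
\[
\EXP\,\ell_n(z)=\sum_{j=0}^{n-1}P_j\psi(z)=n\lambda+O(1),\qquad
\lambda=\int\psi\,d\sigma.
\]
So it is enough to show that $\lambda>0$.

A matrix $A$ of determinant $1$ acts on $S^{N-1}$ with Jacobian $|Av|^{-N}$.
Hence $\tilde\varphi_1$ has Jacobian $e^{-N\ell_1}$, and the function
$J=e^{-N\ell_1}\,(h\circ\tilde\varphi_1)/h$ satisfies $\int J\,d\sigma=1$.
By stationarity, $\EXP\int\ln(h\circ\tilde\varphi_1)\,d\sigma=\int\ln h\,d\sigma$.
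Therefore
\[
N\lambda=-\EXP\int\ln J\,d\sigma=\EXP\int(J-1-\ln J)\,d\sigma\ge0.
\]
If $\lambda=0$, then almost surely $J\equiv1$, so that
$|d\varphi_1(x)v|^N\le\max h/\min h$ for all $(x,v)$. Then $\varphi_1$ has a
nonrandom Lipschitz constant, which contradicts \eqref{Unb}. \qed

\end{document}
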